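\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Generic Body-rod-bar Matroids via Rigid Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tanigawa's theorem that the generic rigidity matroid of $d$-dimensional body-rod-bar frameworks is a count matroid for every $d\geq 3$.
We show directly that every circuit is rigid, by reading an infinitesimal motion as an arrangement of lines in dimension ${d+1\choose 2}$ and counting point-line incidences.
The proof uses only linear algebra.
\end{abstract}

\section{Introduction}

By the theorem of Pollaczek-Geiringer~\cite{PG} and Laman~\cite{Laman}, the bars of a generic bar-joint framework in the plane are independent exactly when no nonempty set of them is overcounted, that is, when any $k\geq 2$ joints span at most $2k-3$ bars.
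The analogous count is not sufficient in higher dimensions, but it becomes sufficient when the joints are replaced by larger objects.
Tay~\cite{Tay84} proved this for rigid bodies linked by bars.
Tay~\cite{Tay89} and Whiteley~\cite{Wh88} treated bodies linked by hinges, and Jackson and Jord\'an~\cite{JJ} studied the model with both bars and hinges.

The case of {\em rods}, which are $(d-2)$-dimensional flats in $\R^d$, is harder, because one rod restricts the positions of all the bars attached to it.
Tay~\cite{Tay89,Tay91} characterized generic rod-bar frameworks through an inductive construction of the underlying graphs.
Tanigawa~\cite{Tan} extended the characterization to {\em body-rod-bar frameworks}, in which bodies and rods occur together.
Building on Lov\'asz and Yemini~\cite{LY}, he turns bodies into rods one at a time by a variant of Dilworth truncation.
The truncating hyperplanes are not generic, so each step needs a specially chosen vertex, which is found by analyzing the connected components of a count polymatroid.
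More recently, Vermant~\cite{Ver} proved a related theorem in which each vertex carries a generic one-dimensional subspace of a vector space. He uses cellular sheaves and the graph construction of Frank and Szeg\H{o}~\cite{FS}.
For $d\geq 3$ the subspaces coming from rods are not generic in his sense, since they satisfy the Pl\"ucker relations.

In this paper we prove Tanigawa's theorem (Theorem~\ref{thm:main}) without truncations, graph constructions, or any property of the count matroid.
An infinitesimal motion determines the velocity of a rod only up to a rotation about that rod, so it assigns to the rod a {\em line} in the space of velocities. To a body it assigns a point.
In a circuit, the lines or points at the two ends of each bar meet.
We group the bars according to these meeting points.
A count of incidences (Lemma~\ref{lem:key}) shows that the linear dependence of the circuit restricts to a dependence on each group.
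Hence there is only one group, which says that the motion is trivial.

Several ingredients come from earlier work.
Lemma~\ref{lem:meet} is the generic-point argument of Lov\'asz~\cite{Lov}, which is also used in~\cite{Tan}.
Raz~\cite{Raz} expressed planar rigidity through the concurrency of lines in $3$-space.
Drawings with prescribed directions, and their collapse, appear in Whiteley~\cite{Wh96} and in Streinu and Theran~\cite{ST}.
The balanced arrays defined below are stresses on an incidence graph, of the kind considered in~\cite{Ver}, and an average-degree estimate is also what requires $d\geq 3$ in~\cite[Lemma~4.6]{Tan}.
To our knowledge, Lemma~\ref{lem:key} and its application to circuits are new.

Section~\ref{sec:prelim} collects the algebra we need.
Section~\ref{sec:main} states and proves the theorem.
Section~\ref{sec:cor} derives Tanigawa's rank formula from it.

Throughout, $d\geq 3$, $D={d+1\choose 2}$ and $W=\R^{d+1}$.
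Graphs are finite and loopless, and parallel edges are allowed.
The vertex set of $G=(V,E)$ is partitioned into a set $B$ of bodies and a set $R$ of rods.
For $F\subseteq E$, we write $V(F)$ for the set of ends of edges in $F$, and we put $R(F)=R\cap V(F)$ and
\[
f(F)=D|V(F)|-D-|R(F)|.
\]

\section{Preliminaries}
\label{sec:prelim}

\subsection{Pl\"ucker coordinates}
Using the standard basis of $W$, we identify both $\bigwedge^2W$ and $\bigwedge^{d-1}W$ with $\R^D$. We order and sign the coordinates so that the exterior product $\bigwedge^2W\times\bigwedge^{d-1}W\to\bigwedge^{d+1}W=\R$ is the dot product.
The {\em Pl\"ucker vector} $r(L)\in\R^D$ of a $(d-1)$-dimensional subspace $L\subset W$ is the exterior product of a basis of $L$.
Up to scaling, $r(L)$ and $L$ determine each other.
For independent $a,b\in W$, we have $(a\wedge b)\cdot r(L)=0$ if and only if $\spn\{a,b\}\cap L\neq\{0\}$.
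By convention, $r(W)=0$.

\begin{lemma}
\label{lem:span}
Let $L$ and $L'$ be subspaces of $W$, each of dimension $d-1$ or $d+1$, with $L+L'=W$.
If $z\in\R^D$ satisfies $(a\wedge b)\cdot z=0$ for all $a\in L$ and $b\in L'$, then $z\in\spn\{r(L),r(L')\}$.
\end{lemma}
\begin{proof}
Extend a basis of $L\cap L'$ to bases of $L$ and of $L'$. Their union is a basis $w_1,\dots,w_{d+1}$ of $W$.
For $i<j$, let $z_{ij}$ be the exterior product of the basis vectors other than $w_i$ and $w_j$.
The $z_{ij}$ form a basis of $\bigwedge^{d-1}W$, and the coefficient of $z_{ij}$ in $z$ is a multiple of $(w_i\wedge w_j)\cdot z$.
By hypothesis, this coefficient vanishes unless $w_i$ and $w_j$ both lie outside $L$ or both lie outside $L'$.
In those two cases $z_{ij}$ is a multiple of $r(L)$ or of $r(L')$, respectively.
\end{proof}

\subsection{Subfields}
We use two elementary facts about a subfield $K$ of $\R$.
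\begin{description}
\item[(K1)] The real solution space of a homogeneous linear system with coefficients in $K$ has a basis of vectors with entries in $K$.
\item[(K2)] Suppose $K$ is generated by part of a family that is algebraically independent over $\Q$. Then no nonzero polynomial over $K$ vanishes at the remaining members of the family.
\end{description}

\section{Body-rod-bar Frameworks}
\label{sec:main}

\subsection{Generic frameworks}
We use the projective model of~\cite{Tan}.
A {\em rod-configuration} assigns a $(d-1)$-dimensional subspace $L_v\subset W$ to each $v\in R$, and distinct rods receive distinct subspaces.
We set $L_v=W$ for $v\in B$, and $r_v=r(L_v)$ for all $v\in V$.
A {\em bar-configuration} assigns to each edge $e=uv$ a nonzero decomposable vector $q_e\in\bigwedge^2W$ with
\begin{equation}
\label{eq:inc}
q_e\cdot r_u=q_e\cdot r_v=0 .
\end{equation}
The triple $(G,q,r)$ is a {\em body-rod-bar framework}.

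To specify a framework, choose a basis of each $L_v$ (the standard one for a body). Then choose attachment points $a_e\in L_u$ and $b_e\in L_v$ for each bar $e=uv$, and put $q_e=a_e\wedge b_e$.
The {\em parameters} of a rod are the coordinates of its basis vectors.
The {\em parameters} of a bar are the coordinates of $a_e$ and $b_e$ in the chosen bases of $L_u$ and $L_v$.
The framework is {\em generic} if the family of all parameters is algebraically independent over $\Q$.
This holds for almost all choices of the rod parameters and, given these, for almost all choices of the bar parameters.

Generic rods have two properties that we need.
First, since $2(d-1)\geq d+1$,
\begin{equation}
\label{eq:sum}
L_u+L_v=W\qquad\text{for distinct } u,v\in V.
\end{equation}
Second, for $v\in R$ let $K_v$ be the field generated by the parameters of the other rods. Then
\begin{equation}
\label{eq:gen}
z\cdot r_v\neq 0\qquad\text{for every nonzero } z\in K_v^D.
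\end{equation}
Indeed, if $z\cdot r_v=0$, then by (K2) this equation holds identically in the parameters of $v$. Substituting standard basis vectors for the basis of $L_v$ shows that each coordinate of $z$ is zero.

\subsection{Body-rod-bar matroids}
For $e=uv$, let $\rho_e\in(\R^D)^V$ be the vector with $q_e$ in position $u$, $-q_e$ in position $v$, and zero elsewhere.
The {\em body-rod-bar matroid} $\mathcal{BR}(G,q,r)$ is the matroid on $E$ represented by these vectors.

A {\em motion} of a nonempty set $F\subseteq E$ is a map $m:V(F)\to\R^D$ with
\begin{equation}
\label{eq:motion}
q_e\cdot(m_u-m_v)=0\qquad\text{for all } e=uv\in F.
\end{equation}
The motions of $F$ form a space of dimension $D|V(F)|-\rank F$.
By (\ref{eq:inc}), every map of the form $m_v=x+t_vr_v$ with $x\in\R^D$ and $t_v\in\R$ is a motion.
These motions are called {\em trivial}, and $F$ is {\em rigid} if it has no others.
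The trivial motions form a space of dimension $D+|R(F)|$, because $\R r_u\cap\R r_v=\{0\}$ for $u\neq v$.
Therefore, in any framework,
\begin{equation}
\label{eq:maxwell}
\rank F\leq f(F),\quad\text{with equality if and only if $F$ is rigid.}
\end{equation}

We can now state the theorem.

\begin{theorem}[{Tanigawa~\cite[Theorem~4.9]{Tan}}]
\label{thm:main}
Let $d\geq3$ and let $(G,q,r)$ be generic.
A set $I\subseteq E$ is independent in $\mathcal{BR}(G,q,r)$ if and only if
\[
|F|\leq D|V(F)|-D-|R(F)|\qquad\text{for every nonempty } F\subseteq I.
\]
In particular, this holds for almost all rod-configurations and almost all bar-configurations.
\end{theorem}

We deduce it from the following statement, which is proved in the next subsection.

\begin{theorem}
\label{thm:circuit}
If $(G,q,r)$ is generic, then every circuit of $\mathcal{BR}(G,q,r)$ is rigid.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
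If $I$ is independent, then (\ref{eq:maxwell}) gives $|F|=\rank F\leq f(F)$ for every nonempty $F\subseteq I$.
If $I$ is dependent, it contains a circuit $C$. Then $|C|=\rank C+1=f(C)+1$ by Theorem~\ref{thm:circuit} and (\ref{eq:maxwell}).
\end{proof}

{\em Remark.}
Describing bars by attachment points does not weaken the words ``almost all''.
Given (\ref{eq:sum}), a bar satisfying (\ref{eq:inc}) that is not of the form $a\wedge b$ with $a\in L_u$, $b\in L_v$ must equal $c\wedge(a+b)$ for some $c\in L_u\cap L_v$, $a\in L_u$, $b\in L_v$.
It is then the limit of $\varepsilon^{-1}(c-\varepsilon a)\wedge(c+\varepsilon b)$ as $\varepsilon\to0$.
So our bars are dense among all bars.
Moreover, by (\ref{eq:maxwell}), the conclusion of Theorem~\ref{thm:main} only asks for certain minors to be nonzero.
It therefore holds on a dense Zariski open set of the frameworks satisfying (\ref{eq:sum}).

\subsection{Proof of Theorem~\ref{thm:circuit}}
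Let $(G,q,r)$ be generic and let $C$ be a circuit.
Deleting the rest of the framework, we may assume that $E=C$ and $V=V(C)$.
For a map $m:V\to\R^D$ and $v\in V$, put
\[
\ell_v=m_v+\R r_v\subset\R^D .
\]
This is a line if $v$ is a rod and a single point if $v$ is a body.
A motion $m$ is trivial exactly when all the $\ell_v$ have a common point.
We first show that they meet along the edges.

\begin{lemma}
\label{lem:meet}
If $m$ is a motion of $C$, then $\ell_u\cap\ell_v\neq\emptyset$ for every $e=uv\in C$.
\end{lemma}
\begin{proof}
We must show that $m_u-m_v\in\spn\{r_u,r_v\}$.
Let $K$ be the field generated by all parameters except those of $e$.
Since $C$ is a circuit, the equation of $e$ in (\ref{eq:motion}) follows from the other equations, whose coefficients lie in $K$.
By (K1) and linearity, we may assume that $m$ has entries in $K$.
Then $(a_e\wedge b_e)\cdot(m_u-m_v)=0$ is a polynomial equation over $K$ in the parameters of $e$.
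By (K2) it holds identically, that is, $(a\wedge b)\cdot(m_u-m_v)=0$ for all $a\in L_u$ and $b\in L_v$.
The claim follows from (\ref{eq:sum}) and Lemma~\ref{lem:span}.
\end{proof}

Let $X$ be a finite set of points of $\R^D$.
Consider arrays $\phi=(\phi_{x,v})$ with rows indexed by $x\in X$, columns indexed by $v\in V$, and entries in $\R^D$.
We call $\phi$ {\em balanced} if
\begin{description}
\item[(B1)] every row and every column sums to zero, and
\item[(B2)] every entry in column $v$ is orthogonal to $r_v$, for each $v\in V$.
\end{description}
The {\em support} of $\phi$ is the set of pairs $(x,v)$ with $\phi_{x,v}\neq0$.
A pair $(x,v)$ is an {\em incidence} if $x\in\ell_v$.

\begin{lemma}
\label{lem:key}
For any $m:V\to\R^D$ and any finite $X\subset\R^D$, the only balanced array supported on incidences is zero.
\end{lemma}
\begin{proof}
Suppose not, and choose a nonzero such array $\phi$ whose support $J$ is minimal.
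Let $J$ meet $n$ rows and $k$ columns.
By (B1), each of these rows and columns contains at least two members of $J$.
In particular, the $k$ columns belong to rods, because $\ell_v$ is a single point for a body.

We claim that each of the $k$ columns contains at least three members of $J$.
Suppose that column $v$ contains only $(y,v)$ and $(y',v)$.
Consider the arrays with support in $J$ that satisfy (B1), and that satisfy (B2) in every column other than $v$.
They are the solutions of a homogeneous linear system over $K_v$, and $\phi$ is one of them.
By (K1), there is a solution $\psi$ with entries in $K_v^D$ and $\psi_{y,v}\neq0$.
Since the rows and columns of $\psi$ sum to zero,
\[
0=\sum_{w\in V}\sum_{x\in X}(x-m_w)\cdot\psi_{x,w}.
\]
Each term with $w\neq v$ vanishes, because $x-m_w\in\R r_w$ for $(x,w)\in J$ and $r_w\cdot\psi_{x,w}=0$.
As $\psi_{y',v}=-\psi_{y,v}$, what remains is $(y-y')\cdot\psi_{y,v}=0$.
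But $y$ and $y'$ are distinct points of $\ell_v$, so $y-y'$ is a nonzero multiple of $r_v$.
This contradicts (\ref{eq:gen}) and proves the claim.

Thus $n\leq|J|/2$ and $k\leq|J|/3$.
The arrays with support in $J$ that satisfy (B2) form a space of dimension $(D-1)|J|$.
The vanishing of the column sums imposes at most $(D-1)k$ linear conditions on them, since the sum of column $v$ is orthogonal to $r_v$.
The vanishing of the row sums then imposes at most $D(n-1)$ more, since the row sums already add up to zero.
So the balanced arrays with support in $J$ form a space of dimension at least
\[
(D-1)(|J|-k)-D(n-1)\ \geq\ \frac{2(D-1)}{3}|J|-\frac{D}{2}|J|+D\ =\ \frac{D-4}{6}|J|+D\ \geq\ D .
\]
The entry at a fixed position of $J$ lies in a space of dimension $D-1$, so some nonzero array of this kind vanishes at that position.
This contradicts the minimality of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
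Write $\sum_{e\in C}\omega_e\rho_e=0$ with all $\omega_e\neq0$, and let $m$ be a motion of $C$.
By Lemma~\ref{lem:meet}, we can choose a point $x_e\in\ell_u\cap\ell_v$ for each $e=uv\in C$.
Let $X$ be the set of distinct points chosen, and for $x\in X$ let $C_x=\{e\in C: x_e=x\}$.
Define $\phi$ to be the array whose row $x$ is
\[
\sum_{e\in C_x}\omega_e\rho_e\ \in(\R^D)^V.
\]
Each row of $\phi$ sums to zero because the entries of each $\rho_e$ do.
Each column sums to zero because $\sum_{e\in C}\omega_e\rho_e=0$.
Condition (B2) follows from (\ref{eq:inc}).
If $\phi_{x,v}\neq0$, then $v$ is an end of an edge of $C_x$, so $x\in\ell_v$.

Lemma~\ref{lem:key} now gives $\phi=0$, so every $C_x$ is dependent.
Since $C$ is a circuit, $X$ consists of a single point.
This point lies on every $\ell_v$, and hence $m$ is trivial.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Rank Formula and Special Cases}
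\label{sec:cor}

In~\cite{Tan}, Theorem~\ref{thm:main} is obtained from a rank formula for truncated subspaces. The formula can in turn be recovered from the theorem.
For $e=uv$, let $A_e\subset(\R^D)^V$ be the space of vectors with $\alpha$ in position $u$, $-\alpha$ in position $v$, and zero elsewhere, where $\alpha\cdot r_u=\alpha\cdot r_v=0$.
Its dimension is $f(\{e\})$.

\begin{corollary}[{Tanigawa~\cite[Theorem~4.12]{Tan}}]
For generic rods,
\[
\dim\sum_{e\in E}A_e=\min\sum_{i}f(E_i),
\]
where the minimum is over the partitions of $E$ into nonempty sets $E_i$.
\end{corollary}
\begin{proof}
Replace each edge by $D$ parallel generic bars, and call the new edge set $E'$.
By Theorem~\ref{thm:main}, any $f(\{e\})$ copies of $e$ are independent, so the copies of $e$ span $A_e$.
The left side is therefore $\rank E'$.
Applying (\ref{eq:maxwell}) to the copies of each $E_i$ gives ``$\leq$''.

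For the converse we use a theorem of Edmonds~\cite{Ed}.
Let $f$ be integer-valued, monotone, submodular, and nonnegative on nonempty sets, as ours is.
Then the largest size of a set $I\subseteq E'$ with $|F|\leq f(F)$ for all nonempty $F\subseteq I$ equals the minimum of $|F_0|+\sum_{i\geq1}f(F_i)$ over the partitions $\{F_0,F_1,\dots,F_s\}$ of $E'$ in which only $F_0$ may be empty.
By Theorem~\ref{thm:main}, this number is $\rank E'$.

Take a minimizing partition.
If all copies of $e$ lie in $F_0$, make $\{e\}$ a class of its own, and note that $f(\{e\})\leq D$.
Otherwise, put $e$ in a class $E_i$ such that $F_i$ contains a copy of $e$, where $i\geq1$.
Each nonempty $E_i$ has $f(E_i)\leq f(F_i)$, so the resulting partition of $E$ has value at most $\rank E'$.
\end{proof}

Taking $R=\emptyset$ in Theorem~\ref{thm:main} gives Tay's body-bar theorem~\cite{Tay84}, and taking $B=\emptyset$ gives his rod-bar theorem~\cite{Tay89,Tay91}, both for $d\geq3$.
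His characterization of identified body-hinge frameworks, in which a hinge may be shared by several bodies, also follows.
As in~\cite[Section~5]{Tan}, one regards each hinge as a rod joined by $D-1$ bars to each of its bodies.

\end{document}
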